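\documentclass[reqno]{amsart}
\usepackage[a4paper,hmarginratio=1:1]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}
\usepackage[capitalize]{cleveref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}
\newcommand{\St}{\widetilde{\mathrm{Mod}}}
\newcommand{\stmod}{\mathrm{stmod}}
\newcommand{\HF}{\mathrm{H}_1\mathfrak{F}}
\newcommand{\Thick}{\mathrm{Thick}_{\otimes}}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Fp}{\mathbb{F}_p}
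\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\freeprod}{\mathop{\ast}_{n\in\mathbb{N}}}

\title{Arcs, generation and the Balmer spectrum for groups of finite $p$-rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine when one dualisable object generates another in the stable module category of an $\HF$ group of finite $p$-rank. The criterion compares torsion along shifted cyclic subgroups defined over a power series ring, and it gives the number of steps needed up to a constant factor. Using this, we compute the Balmer spectrum of dualisable objects for a class of groups containing all free products of finite groups of bounded $p$-rank. We also answer a question of Benson and Carlson for all finite groups, with a bound depending only on $p$ and the $p$-rank.
\end{abstract}
\maketitle

\section{Introduction}

The Balmer spectrum \cite{Bal05} of a rigid tensor-triangulated category records which objects can be built from which others. For the stable module category of a finite group $G$ over a field $k$ of characteristic $p>0$, Benson, Carlson, and Rickard \cite{BCR} showed that this depends only on support varieties, so that the spectrum is $\mathrm{Proj}(H^*(G,k))$.

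Many infinite groups also have a stable module category $\St(kG)$, see \cite{MS,Ken24}. Kendall \cite{Ken25} computed the spectrum of its subcategory $\St(kG)^d$ of dualisable objects in two cases. For $\HF$ groups of type $\mathrm{FP}_\infty$ it is again $\mathrm{Proj}(H^*(G,k))$. For an infinite free product of finite groups of $p$-rank one, with finitely many isomorphism types of factor, it is the Stone--\v{C}ech compactification of $\mathbb{N}$. On the other hand, supports no longer classify thick tensor ideals when the factors have higher rank \cite[Theorem~5.19]{Ken25}, and the spectrum was left undetermined even for a free product of copies of $C_p\times C_p$.

The difficulty is that supports do not say how many steps it takes to build one module from another, and for an infinite group this number must be bounded on all finite subgroups at once. We find an invariant which measures it. Let $V=\bar{k}[[t]]$. An \emph{arc} $\gamma$ of $G$ is given by an element
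\[u=\alpha_1(g_1-1)+\dots+\alpha_s(g_s-1)\in VG,\]
where $g_1,\dots,g_s$ is a basis of an elementary abelian $p$-subgroup and some $\alpha_i\in V$ is a unit. For $M$ dualisable, we let $\ell_M(\gamma)\in\mathbb{N}\cup\{\infty\}$ be the least $b$ such that $t^b$ kills the Tate cohomology of $M\otimes V$ over $V[u]/(u^p)$. The constant arcs recover Carlson's rank variety \cite{Car83}.

\begin{theorem}(See \Cref{main} and \Cref{primes})\label{introA}
Let $G$ be a group of $p$-rank at most $r$ acting with finite stabilisers on a contractible cell complex of dimension $d$. There is a constant $C$, depending only on $p$ and $r$, such that the following hold for all $M,X\in\St(kG)^d$ and $n\geq1$.
\begin{enumerate}
\item If $X$ is tensor generated from $M$ in $n$ steps, then $\ell_X\leq Cn\ell_M$.
\item If $\ell_X\leq n\ell_M$, then $X$ is tensor generated from $M$ in $C(d+1)n$ steps.
\end{enumerate}
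In particular, $X\in\Thick(M)$ if and only if $\ell_X\leq n\ell_M$ for some $n$. Every point of $\mathrm{Spc}(\St(kG)^d)$ is given by an ultrafilter on the set of arcs together with a rate of growth.
\end{theorem}

This applies to every $\HF$ group of finite $p$-rank, and so to every group of finite virtual cohomological dimension. For finite groups it is a quantitative form of the theorem of Benson, Carlson, and Rickard. Benson and Carlson \cite[Question~1.3]{BC18} asked for a bound, independent of the module, on the number of steps in which a module of full support generates. Such a bound was obtained for $p$-rank one in \cite[Corollary~5.13]{Ken25}. We obtain one in general, and it does not depend on the order of the group.

\begin{theorem}(See \Cref{BC})
There is a constant $C(p,r)$ such that, for every finite group $H$ of $p$-rank at most $r$, any finitely generated $kH$-module of full support tensor generates all of $\stmod(kH)$ in $C(p,r)$ steps.
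\end{theorem}

To compute the spectrum we must also say which functions occur. For an elementary abelian group $E$, consider the coherent sheaves $\mathcal{F}$ on the projective space of $E\otimes_{\Fp}k$. We let $\Exp(E)$ be the lattice of functions which send a $V$-point of this space to the least $b$ such that $t^b$ kills the pullback of $\mathcal{F}$. Write $\phi\asymp\psi$ if each of $\phi$ and $\psi$ is bounded by a constant multiple of the other.

\begin{theorem}(See \Cref{spectrum})\label{introC}
Let $G$ be an $\HF$ group of finite $p$-rank, and suppose that
\begin{equation}\label{LF}\tag{$\ast$}
\parbox{0.85\linewidth}{the elementary abelian $p$-subgroups containing any given subgroup of order $p$ fall into finitely many conjugacy classes in $G$.}
\end{equation}
Then $\mathrm{Spc}(\St(kG)^d)$ is the spectral space associated under Stone duality to the opposite of the lattice
\[\mathbf{L}(G)=\Big(\lim_{E}\Exp(E)\Big)\Big/\asymp,\]
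where the limit is over the Quillen category of $G$.
\end{theorem}

Condition \eqref{LF} holds for groups of type $\mathrm{FP}_\infty$, for groups of $p$-rank one, and for free products of finite groups. Hence \Cref{introC} contains both computations of \cite{Ken25}, and it settles the case of free products of bounded $p$-rank. For example, the spectrum for $\freeprod(C_p\times C_p)$ is described by sequences of effective divisors on $\PP^1$ and has infinite Krull dimension; see \Cref{examples}.

In \Cref{sharp} we show that the criterion of \Cref{introA} can fail in infinite $p$-rank, and that \Cref{introC} can fail without \eqref{LF}. For groups not satisfying \eqref{LF} we obtain the criterion and all the points of the spectrum, but we do not determine which functions $\ell_M$ occur. Our constants are not explicit.

The main step is a nilpotence theorem with uniform exponent, \Cref{nilpotence}. Its proof uses the kernel bundle of the universal $p$-nilpotent operator, as in \cite{FP}, and a blow-up argument modelled on proofs of the Brian\c{c}on--Skoda theorem \cite{LT,MMRS}. The independence of the order of the group comes from a uniform version of Carlson's induction theorem \cite{Car00}, which we deduce in \Cref{induction} from a theorem of Symonds \cite{Sym}. Castellana and G\'omez \cite[Section~3]{CG} prove a bound of this kind for the finite subgroups of a locally finite Artinian group, and ask about more general groups. Lattices of growth rates also describe the spectrum of pseudo-coherent complexes over a discrete valuation ring, by work of Sanders and Zhang \cite{SZ}; see also \cite{Zhu}.

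\section{Background on generation}

Throughout, $k$ is a field of characteristic $p>0$, and elementary abelian groups are finite $p$-groups. The $p$-rank of a group is the supremum of the ranks of its elementary abelian subgroups. We fix $r\geq1$ and put $\lambda=r(p-1)+1$. The constants $c_1,c_2,\dots$ will depend only on $p$ and $r$.

Let $\mathcal{X}$ be a class of objects in a triangulated category. We write $\gen{\mathcal{X}}_1$ for the summands of finite sums of shifts of objects of $\mathcal{X}$. Inductively, $\gen{\mathcal{X}}_n$ consists of the summands of objects $Z$ in a triangle $Z'\to Z\to Z''\to\Sigma Z'$ with $Z'\in\gen{\mathcal{X}}_{n-1}$ and $Z''\in\gen{\mathcal{X}}_1$. Exact functors respect this construction, and $\gen{\gen{\mathcal{X}}_m}_n\subseteq\gen{\mathcal{X}}_{mn}$. We use the following form of the ghost lemma.

\begin{lemma}\label{ghost}
Let $f_1,\dots,f_n$ be composable morphisms in a tensor-triangulated category, with $f_i\otimes Z=0$ for all $i$ and all $Z\in\mathcal{X}$. Then $(f_n\cdots f_1)\otimes Z=0$ for all $Z\in\gen{\mathcal{X}}_n$.
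\end{lemma}
\begin{proof}
Take a triangle as above and let $Y$ be the target of $f_1$. Since $f_1\otimes Z''=0$, the morphism $f_1\otimes Z$ factors through $Y\otimes Z'$. By induction, $(f_n\cdots f_2)\otimes Z'=0$.
\end{proof}

For a dualisable object $M$ we put $\gen{M}_n^{\otimes}=\gen{\{M\otimes Y\mid Y\text{ dualisable}\}}_n$, and we say that its objects are \emph{tensor generated from $M$ in $n$ steps}. The union over all $n$ is the thick tensor ideal $\Thick(M)$ of dualisable objects generated by $M$. Let $\xi_M$ be the morphism to the unit from the fibre of the coevaluation $\one\to M\otimes M^*$. The next lemma comes from \cite{Bal18,BC18}.

\begin{lemma}\label{xi}
A dualisable object $X$ lies in $\gen{M}_n^\otimes$ if and only if $\xi_M^{\otimes n}\otimes X=0$.
\end{lemma}
\begin{proof}
We have $\xi_M\otimes M=0$ by the unit-counit relation, and $\xi_M^{\otimes n}$ is a composite of $n$ morphisms of the form $Z\otimes\xi_M$. So one direction follows from \Cref{ghost}. Conversely, if $\xi_M^{\otimes n}\otimes X=0$ then $X$ is a summand of $\mathrm{cone}(\xi_M^{\otimes n})\otimes X$, which lies in $\gen{M}_n^\otimes$ by the octahedral axiom.
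\end{proof}

Let $E$ be elementary abelian of rank at most $r$, with basis $\g=(g_1,\dots,g_s)$. Besides the usual tensor product on $\stmod(kE)$ there is a second one, $\otimes_\g$, for which the elements $x_i=g_i-1$ are primitive. The Loewy length of $kE$ is at most $\lambda$, so filtering $Y$ by its radical series gives
\begin{equation}\label{loewy}
M\otimes Y\in\gen{M}_\lambda\quad\text{and}\quad M\otimes_\g Y\in\gen{M}_\lambda .
\end{equation}

Recall that a group $G$ is in $\HF$ if it acts cellularly, with finite stabilisers, on a finite dimensional contractible cell complex. We need the following properties of $\St(kG)$; see \cite{Ken24} and \cite[Section~3 and the proof of Lemma~5.1]{Ken25}. Its objects are the $kG$-modules, its coproducts and tensor products are the usual ones, and short exact sequences give triangles. Restriction and induction descend to it and satisfy the projection formula. For finite $G$ it is the usual stable category. Finally, $M$ is dualisable if and only if its restriction to each finite subgroup is stably isomorphic to a finitely generated module.

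We write $\mathrm{Thickid}^f(G^d)$ for the lattice of ideals $\Thick(M)$ in $\St(kG)^d$. The Balmer spectrum is the spectral space associated to its opposite under Stone duality \cite{KP}, and its points are the prime thick tensor ideals.

\section{Arcs}

Let $V=\bar k[[t]]$. For a $V$-module $Z$, we let $e(Z)$ be the least $b\geq 0$ with $t^bZ=0$, or $\infty$ if there is none. We put $t^\infty=0$.

Let $R=V[u]/(u^p)$, with $u$ primitive. A \emph{lattice} over $R$ is an $R$-module which is free of finite rank over $V$. Lattices form a Frobenius category, whose stable category $\mathscr{S}$ is a rigid $V$-linear tensor-triangulated category with unit $\one=V$. There is a periodicity isomorphism $\tau\colon\one\to\Sigma^2\one$, and the Tate cohomology of a lattice $L$ is
\[\Hom_{\mathscr{S}}(\one,L)=\ker u/\operatorname{im}u^{p-1},\qquad \Hom_{\mathscr{S}}(\one,\Sigma L)=\ker u^{p-1}/\operatorname{im}u.\]
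We let $\ell(L)$ be the larger of the values of $e$ on these two modules. It is invariant under shifts, subadditive on triangles, and takes direct sums to maxima. In particular,
\begin{equation}\label{subadd}
L'\in\gen{L}_n\quad\text{implies}\quad\ell(L')\leq n\ell(L).
\end{equation}
For $0\leq b\leq\infty$, let $\one_b$ be the cone of $t^b\colon\one\to\one$. Then $\ell(\one_b)=b$. Multiplication by $t^a$ on the complex $V\xrightarrow{t^a}V$ is null-homotopic, and so
\begin{equation}\label{koszul}
\one_a\otimes\one_b\cong\one_a\oplus\Sigma\one_a\quad\text{for }a\leq b.
\end{equation}

We begin by showing that $\ell$ controls generation in $\mathscr{S}$.

\begin{lemma}\label{dvr}
Let $L$ and $L'$ be lattices and let $n\geq1$.
\begin{enumerate}
\item $\one_{\ell(L)}\in\gen{L}_2$.
\item If $\ell(L')\leq n\ell(L)$, then $L'\in\gen{L}^\otimes_{2pn}$.
\end{enumerate}
\end{lemma}
\begin{proof}
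Let $F=(F_0\xrightarrow{\psi}F_1\xrightarrow{\phi}F_0)$ be a $2$-periodic complex of free $V$-modules of finite rank. We define a lattice $T(F)=F_0\oplus F_1^{p-1}$ by
\[u(x;y_1,\dots,y_{p-1})=(\phi y_{p-1};\psi x,y_1,\dots,y_{p-2}).\]
By Smith normal form, $F$ is a direct sum of complexes of total rank one and complexes with $F_0=F_1=V$ and $\{\psi,\phi\}=\{0,t^b\}$. The functor $T$ is additive and sends the former to shifts of $\one$. It sends the latter to the pushout or pullback along $t^b$ of one of the two extensions with middle term $R$ and end terms $V$ and $R/(u^{p-1})$, that is, to a shift of $\one_b$.

Now take $F_0=F_1=L$, with $\psi=u^{p-1}$ and $\phi=u$. The homology of $F$ is the Tate cohomology of $L$, so $\one_{\ell(L)}\in\gen{T(F)}_1$. The map $x\mapsto(x;u^{p-2}x,\dots,ux,x)$ is an $R$-linear embedding $L\to T(F)$. Its cokernel is $L[U]/(\sum_{i=0}^{p-1}U^iu^{p-1-i})$, with the generator of $R$ acting as $U$. This is also the cokernel of the embedding $x\mapsto\sum U^iu^{p-1-i}x$ of $L$ in the free $R$-module $L[U]/(U^p)$, and so it is $\Sigma L$. Hence $T(F)\in\gen{L}_2$, which proves (i).

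For (ii), put $b=\ell(L)$. If $b=\infty$ then $\one\in\gen{L}_2$ and we are done. Otherwise, the filtration of $L'$ by the kernels of the powers of $u$ shows that $L'\in\gen{\one}_p$. Since $t^{nb}$ kills the Tate cohomology of $L'$, it follows that $t^{pnb}$ kills $\Hom_{\mathscr{S}}(L',L')$. Therefore $L'$ is a summand of $L'\otimes\one_{pnb}\in\gen{L'\otimes\one_b}_{pn}$, and we conclude by (i).
\end{proof}

For an elementary abelian group $E$, let $E^\circ$ be the set of elements of $E\otimes_{\Fp}V$ which are non-zero modulo $t$.

\begin{definition}
An \emph{arc} of a group $G$ is a triple $\gamma=(E,\g,\alpha)$, where $E\leq G$ is elementary abelian with basis $\g$ and $\alpha=\sum g_i\otimes\alpha_i\in E^\circ$. The map $u\mapsto\sum\alpha_i(g_i-1)$ makes $VE$ a free $R$-module, and so restriction of $M\otimes_kV$ defines an exact functor $\gamma^*\colon\stmod(kE)\to\mathscr{S}$. For $M\in\St(kG)^d$ we put $\ell_M(\gamma)=\ell(\gamma^*(M{\downarrow}_E^G))$.
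\end{definition}

Note that $\gamma^*$ is a tensor functor for $\otimes_\g$, but not in general for $\otimes$. Clearly $\ell_k=\infty$.

\begin{lemma}\label{basic}
Let $G$ be an $\HF$ group of $p$-rank at most $r$, and let $M,N,X$ be dualisable.
\begin{enumerate}
\item If $X\in\gen{M}_n^\otimes$, then $\ell_X\leq\lambda n\ell_M$.
\item $\min(\ell_M,\ell_N)\leq4\lambda^3\ell_{M\otimes N}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix an arc $\gamma=(E,\g,\alpha)$ and restrict everything to $E$. Then (i) follows from \eqref{loewy} and \eqref{subadd}. For (ii), let $b=\min(\ell_M(\gamma),\ell_N(\gamma))$ and $Z=M\otimes_\g N$. By \Cref{dvr} and \eqref{koszul} we have $\one_b\in\gen{\gamma^*Z}_4$, so $b\leq4\ell_Z(\gamma)$. By \eqref{loewy}, $Z$ lies in both $\gen{M}_\lambda$ and $\gen{N}_\lambda$. It is a summand of $Z\otimes Z\otimes Z^*$, and hence lies in $\gen{M\otimes N}_{\lambda^3}$.
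\end{proof}

\section{Elementary abelian groups}

In this section $E$ is elementary abelian of rank $s$, with $1\leq s\leq r$. We fix a basis $\g$ and only consider arcs of the form $(E,\g,\alpha)$.

\begin{theorem}\label{nilpotence}
There is a constant $c_1$ such that any composite of $c_1$ morphisms in $\stmod(kE)$, each of which is sent to zero by every $\gamma^*$, is zero.
\end{theorem}
\begin{proof}
Stable homomorphisms of finitely generated modules commute with field extensions, so we may assume that $k$ is algebraically closed. All tensor products of $kE$-modules in this proof are taken with respect to $\otimes_\g$. Let $\PP=\PP^{s-1}$, with coordinates $a_i$, and let $u=\sum a_ix_i$. Put
\[\mathcal{K}=\ker\big(u\colon kE\otimes\OO_{\PP}\to kE\otimes\OO_{\PP}(1)\big),\qquad W=R\Gamma(\PP,\mathcal{K})\in D^b(kE).\]
Locally $kE\otimes\OO_\PP$ is free over $\OO_\PP[u]/(u^p)$. So $\mathcal{K}$ is a subbundle, locally generated over $kE\otimes\OO_\PP$ by $u^{p-1}$. We regard $W$ as an object of $\stmod(kE)$.

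\emph{Step 1. We have $k\in\gen{W}_c$, where $c$ depends only on $p$ and $s$.} The socle of $kE$ gives a map $\OO_\PP\to\mathcal{K}$, and hence a map $k\to W$. For $a\in\PP(k)$, its composite with the map from $W$ to the fibre $\mathcal{K}_a$ is the inclusion of the socle. The element $u_a=\sum a_ix_i$ acts as zero on $\mathcal{K}_a$, so this composite splits over $k[u_a]$. Thus $W$ has full rank variety, and therefore full support \cite{AS}. By \cite{BCR}, $k$ lies in the thick subcategory generated by $W$. Since $W$ is defined over $\Fp$, a value of $c$ for $\bar{\mathbb{F}}_p$ works for every $k$.

For a morphism $\pi\colon Y\to\PP$, call an open subset $U\subseteq Y$ \emph{small} if it is affine and $\pi^*\OO_\PP(1)$ is trivial on it. We write $K_U$ for the $kE$-module $H^0(U,\pi^*\mathcal{K})$.

\emph{Step 2. Given finitely many morphisms $f$ killed by every $\gamma^*$, there is a birational morphism $\pi\colon Y\to\PP$, with $Y$ normal and projective, such that $f\otimes K_U$ is stably zero for each $f$ and each small $U$.} Represent $f\colon X\to X'$ by an element $w$ of $N=X^*\otimes X'$ killed by all the $x_i$. The hypothesis says that $w\in u^{p-1}(N\otimes V)$ along every $V$-point of $\PP$. Let $\rho$ be the generic rank of $u^{p-1}$ on $N\otimes\OO_\PP$, and consider the non-zero ideal sheaf generated by its $\rho\times\rho$ minors. We take $Y$ to be the normalised blow-up of the product of these ideal sheaves, one for each $f$.

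Locally on $Y$, one minor $\delta$ divides all the others. By Cramer's rule, the corresponding columns $w_1,\dots,w_\rho$ generate the image of $u^{p-1}$. Constant arcs show that $w$ lies in their span at every closed point where $\delta\neq0$, so $w=\sum h_iw_i$ for some rational functions $h_i$. Suppose that some $h_i$ is not regular. As $Y$ is normal, it has a pole along a prime divisor. Choose a formal curve $\mathrm{Spec}(V)\to Y$ transverse to this divisor at a general point. Along this curve $\delta$ is non-zero, so $w_1,\dots,w_\rho$ is a basis of the image of $u^{p-1}$, while $h_i\notin V$. This contradicts the hypothesis. Hence $w$ is a section of the image of $u^{p-1}$ on $Y$.

Let $U=\mathrm{Spec}(B)$ be small. Then $u$ is an element of $kE\otimes B$, we have $K_U=u^{p-1}(kE\otimes B)$, and $w=u^{p-1}w'$ for some $w'\in N\otimes B$. Consider the $kE\otimes B$-linear map
\[kE\otimes B\to(N\otimes B)\otimes_BK_U=N\otimes K_U,\qquad 1\mapsto w'\otimes u^{p-1}.\]
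Since $u$ is primitive and kills $K_U$, this sends $u^{p-1}$ to $w\otimes u^{p-1}$. So it extends the map $w\otimes K_U\colon K_U\to N\otimes K_U$, which therefore factors through a free $kE$-module. As $f\otimes K_U$ factors through $X\otimes w\otimes K_U$, it is stably zero.

\emph{Step 3. For any such $Y$ we have $W\in\gen{\{K_U\mid U\text{ small}\}}_s$.} We first recall why $\OO_\PP\to R\pi_*\OO_Y$ splits. Pulling back top forms gives a map $\pi^*\omega_\PP\to\omega_Y$ on the smooth locus of $Y$, and this extends since $\omega_Y$ is reflexive. The sheaf $\omega_Y$ is the lowest cohomology sheaf of the dualising complex $\omega_Y^\bullet$. Using the trace of Grothendieck duality, we obtain
\[\omega_\PP\to\omega_\PP\otimes R\pi_*\OO_Y\to R\pi_*\omega_Y\to R\pi_*\omega_Y^\bullet[1-s]\to\omega_\PP.\]
The composite is invertible on the open set over which $\pi$ is an isomorphism, so it is a non-zero scalar. This gives the splitting. It follows that $W$ is a summand of
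\[R\Gamma(\PP,\mathcal{K}\otimes R\pi_*\OO_Y)\cong R\Gamma(Y,\pi^*\mathcal{K})\]
in the derived category of $kE$-modules.

Choose general hyperplanes $H_1,\dots,H_s$ in $\PP$ and general hyperplane sections $H_1',\dots,H_s'$ of $Y$. The complements of the divisors $\pi^{-1}(H_i)\cup H_i'$ are small, and they cover $Y$ because $\dim Y=s-1$. The \v{C}ech complex of this cover computes $R\Gamma(Y,\pi^*\mathcal{K})$. It has $s$ terms, each a finite sum of modules $K_U$, which proves the claim.

By Steps 1 and 3, we have $k\in\gen{\{K_U\}}_{sc}$ in the stable category of all $kE$-modules, where $sc$ does not depend on $Y$. Step 2 and \Cref{ghost} now show that any composite of $sc$ of our morphisms is zero.
\end{proof}

\begin{theorem}\label{elab}
There is a constant $c_2$ with the following property. If $M,X\in\stmod(kE)$ and $n\geq1$ satisfy $\ell_X(E,\g,\alpha)\leq n\ell_M(E,\g,\alpha)$ for all $\alpha\in E^\circ$, then $X\in\gen{M}_{c_2n}$.
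\end{theorem}
\begin{proof}
We again use $\otimes_\g$, so that each $\gamma^*$ is a tensor functor. By \Cref{dvr} and \Cref{xi}, every $\gamma^*$ kills $\xi_M^{\otimes 2pn}\otimes X$. The morphism $\xi_M^{\otimes 2pnc_1}\otimes X$ is a composite of $c_1$ morphisms of the form $Z\otimes\xi_M^{\otimes2pn}\otimes X$, so it is zero by \Cref{nilpotence}. By \Cref{xi} and \eqref{loewy}, we may take $c_2=2p\lambda c_1$.
\end{proof}

\section{Groups of finite $p$-rank}

We now pass from elementary abelian groups to other groups. For a single finite group, the next statement is a theorem of Carlson \cite{Car00}. The point here is that the constant does not depend on the group.

\begin{proposition}\label{induction}
There is a constant $c_3$ such that, for every finite group $H$ of $p$-rank at most $r$, we have $k\in\gen{\{k{\uparrow}_E^H\mid E\leq H\text{ elementary abelian}\}}_{c_3}$ in $D^b(kH)$.
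\end{proposition}
\begin{proof}
In this proof, bounded means bounded in terms of $p$ and $r$. We may assume that $k=\Fp$. Since $k$ is a summand of the module induced from a Sylow subgroup, we may also assume that $H=P$ is a $p$-group.

The sectional rank of $P$, that is, the maximum of the minimal numbers of generators of its subgroups, is bounded. Indeed, a maximal abelian normal subgroup $B$ is self-centralising and has some rank $m\leq r$. So $P/B$ embeds in $\mathrm{Aut}(B)$, which is a quotient of a closed subgroup of $\mathrm{GL}_m(\mathbb{Z}_p)$, and the latter has finite rank \cite[Chapter~5]{DDMS}. Symonds \cite[Theorem~1.1]{Sym} has shown that the $p$-groups of a given sectional rank have only finitely many mod $p$ cohomology rings up to graded isomorphism. Hence there are only finitely many possibilities for the cohomology ring of a subquotient of $P$.

Let $A$ be maximal among the abelian normal subgroups of $P$ of exponent dividing $p^2$, and let $Q=C_P(A)$. Then $Q$ is normal, and both $|A|$ and $[P:Q]$ are bounded. By a theorem of Alperin \cite{Alp}, every element of $Q$ of order dividing $p^2$ lies in $A$.

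Choose homogeneous parameters $\zeta_1,\dots,\zeta_m$ of positive degree for $H^*(Q/A,k)$, with their number and degrees bounded. Their inflations to $Q$ restrict to zero on each elementary abelian subgroup, so they are nilpotent \cite{Qui}. The exponent of nilpotence is bounded, since $H^*(Q,k)$ is one of finitely many noetherian rings. Replacing the $\zeta_i$ by bounded powers, we may assume that they inflate to zero.

Let $K\in D^b(k[Q/A])$ be the tensor product of the cones of the $\zeta_i$. It is perfect, as the $\zeta_i$ are parameters, and its cohomology lies in an interval of bounded length. Since $k[Q/A]$ is local and self-injective, $K$ is represented by a complex of finitely generated free modules lying in the same interval. After inflation to $Q$, each cone splits, and so $k$ is a retract of $K$ in $D^b(kQ)$.

We now tensor induce from $Q$ to $P$. This is a functor on complexes which preserves quasi-isomorphisms and the trivial module. So $k$ is a retract in $D^b(kP)$ of the complex $K'=\bigotimes_{gQ\in P/Q}g\otimes K$, which has bounded length. Each term of $K'$ has a basis permuted by $P$ up to sign. Since $A$ is normal in $P$, the stabiliser $T$ of the line through a basis element satisfies $T\cap Q=A$, and so has bounded order. As $T$ is a $p$-group, it acts trivially on this line. The terms of $K'$ are therefore sums of modules $k{\uparrow}_T^P$ with $|T|$ bounded. We conclude by applying Carlson's theorem to the finitely many possible groups $T$, and inducing to $P$.
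\end{proof}

For the rest of this section and the next, $G$ is a group of $p$-rank at most $r$ acting with finite stabilisers on a contractible cell complex of dimension $d$. We put $\nu=c_3(d+1)$.

\begin{proposition}\label{descent}
In either $\St(kG)$ or the derived category $D(kG)$, any composite of $\nu$ morphisms, each of which restricts to zero on every elementary abelian subgroup, is zero.
\end{proposition}
\begin{proof}
Let $H\leq G$ be finite and $E\leq H$ elementary abelian. For each of our morphisms $f$, the projection formula gives $f{\downarrow}_H^G\otimes k{\uparrow}_E^H=0$. By \Cref{induction} and \Cref{ghost}, any composite $f'$ of $c_3$ of them restricts to zero on $H$. The cellular chain groups $C_0,\dots,C_d$ are direct sums of modules induced from finite subgroups, and so $f'\otimes C_j=0$. Since $k\in\gen{C_0,\dots,C_d}_{d+1}$, a second application of \Cref{ghost} gives the result.
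\end{proof}

\begin{theorem}\label{main}
Let $M,X\in\St(kG)^d$ and $n\geq1$. If $X\in\gen{M}_n^\otimes$, then $\ell_X\leq\lambda n\ell_M$. If $\ell_X\leq n\ell_M$, then $X\in\gen{M}^\otimes_{c_2\nu n}$. In particular, $X\in\Thick(M)$ if and only if $\ell_X\leq n\ell_M$ for some $n$.
\end{theorem}
\begin{proof}
The first statement is \Cref{basic}. Suppose that $\ell_X\leq n\ell_M$. By \Cref{elab} and \Cref{xi}, the morphism $\xi_M^{\otimes c_2n}\otimes X$ restricts to zero on every elementary abelian subgroup. So $\xi_M^{\otimes c_2\nu n}\otimes X$ is a composite of $\nu$ morphisms with this property, and it vanishes by \Cref{descent}. Now apply \Cref{xi}.
\end{proof}

\begin{corollary}\label{BC}
Let $H$ be a finite group of $p$-rank at most $r$, and let $M\in\stmod(kH)$ have full support. Then $\stmod(kH)=\gen{M}_{c_2c_3}^\otimes$. If $H$ is a $p$-group, the generation times of the generators of $\stmod(kH)$ are bounded, so that its Orlov spectrum is finite.
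\end{corollary}
\begin{proof}
By \cite{AS}, the restriction of $M$ to each elementary abelian subgroup has full rank variety. So $u^{p-1}$ has rank less than $(\dim M)/p$ at every point, and hence along every arc. Thus $\ell_M=\infty$, and \Cref{main} applies with $d=0$ and $n=1$. For the last statement, a generator has full support, and the analogue of \eqref{loewy} holds with the Loewy length of $kH$.
\end{proof}

We can also describe all the points of the spectrum. Let $\mathcal{U}$ be an ultrafilter on the set of arcs of $G$. A \emph{cut} is a non-empty subset $\Delta$ of the ultrapower $\mathbb{N}^{\mathcal{U}}$ which is closed downwards and under addition. Writing $[\ell_M]$ for the class of $\ell_M$ in the ultrapower of $\mathbb{N}\cup\{\infty\}$, we put
\[\mathcal{P}(\mathcal{U},\Delta)=\{M\in\St(kG)^d\mid[\ell_M]\in\Delta\}.\]

\begin{theorem}\label{primes}
The prime ideals of $\St(kG)^d$ are exactly the subcategories $\mathcal{P}(\mathcal{U},\Delta)$.
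\end{theorem}
\begin{proof}
Each $\mathcal{P}(\mathcal{U},\Delta)$ is thick, and it does not contain $k$. It is an ideal by \Cref{basic}(i), and it is prime by \Cref{basic}(ii).

Conversely, let $\mathcal{P}$ be prime. For $M\in\mathcal{P}$, $N\notin\mathcal{P}$ and $n\geq1$, consider the set of arcs $\gamma$ with $\ell_N(\gamma)>n\ell_M(\gamma)$. It is non-empty by \Cref{main}. Given finitely many triples $(M_i,N_i,n_i)$, the intersection of their sets contains the set for $(\bigoplus M_i,\bigotimes N_i,\lambda\max n_i)$, by \Cref{basic}(i). Hence all these sets lie in one ultrafilter $\mathcal{U}$. For $M\in\mathcal{P}$ we have $[\ell_M]\in\mathbb{N}^{\mathcal{U}}$, as we see by taking $N=k$. Let $\Delta$ consist of the elements bounded by $n[\ell_M]$ for some $n\geq1$ and $M\in\mathcal{P}$. This is a cut, and $\mathcal{P}=\mathcal{P}(\mathcal{U},\Delta)$ by construction.
\end{proof}

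\section{The Balmer spectrum}

It remains to determine which functions arise as $\ell_M$. Recall that the Quillen category of $G$ has as objects the elementary abelian subgroups, and as morphisms the injections induced by conjugation in $G$. All limits below are taken over this category or its full subcategories.

Let $S_E$ be the graded ring of polynomial functions on $E\otimes_{\Fp}k$. Each $\alpha\in E^\circ$ makes $V$ into an $S_E$-algebra, which we denote by $V_\alpha$.

\begin{definition}
For a finitely generated graded $S_E$-module $N$, put $e_N(\alpha)=e(N\otimes_{S_E}V_\alpha)$. We let $\Exp(E)$ be the set of all such functions $e_N\colon E^\circ\to\mathbb{N}\cup\{\infty\}$.
\end{definition}

The function $e_N$ depends only on the coherent sheaf defined by $N$. Direct sums and tensor products give maxima and minima, so $\Exp(E)$ is a distributive lattice, and restriction makes it contravariant in $E$. We regard elements of $\lim\Exp(E)$ as functions on arcs which do not depend on the basis. We write $\phi\preceq\psi$ if $\phi\leq n\psi$ for some $n\geq 1$, the same $n$ being used for all arcs, and $\phi\asymp\psi$ if also $\psi\preceq\phi$. As in the introduction, $\mathbf{L}(G)=(\lim\Exp(E))/\asymp$.

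For a matrix $\Phi$ over $V$, let $d_1(\Phi)\leq d_2(\Phi)\leq\cdots$ be the valuations of its elementary divisors, with $d_m(\Phi)=\infty$ when $m$ exceeds the rank. If $\Phi$ has at least $m$ rows and $m$ columns, then
\begin{equation}\label{minors}
d_m(\Phi)=\min\{e(\operatorname{coker}\Phi')\mid\Phi'\text{ an }m\times m\text{ submatrix of }\Phi\}.
\end{equation}
Indeed, $d_i(\Phi)\leq j$ exactly when the image of $\Phi$ modulo $t^{j+1}$ needs at least $i$ generators. It follows that $d_i(\Phi)\leq d_i(\Phi')$ for all $i$. If $\det\Phi'$ has least valuation, then the sums over $i\leq m$ agree, and so $d_m(\Phi)=d_m(\Phi')=e(\operatorname{coker}\Phi')$.

\begin{lemma}\label{sheaf}
For $M\in\stmod(kE)$ and a basis $\g$ of $E$, there is a finitely generated graded $S_E$-module $N$ with $\ell_M(E,\g,\alpha)=e_N(\alpha)$ for all $\alpha\in E^\circ$.
\end{lemma}
\begin{proof}
If $p$ does not divide $\dim M$, then $\ell_M=\infty$ and we take $N=S_E$. Otherwise we may suppose that $\dim M=pm>0$. We claim that $\ell_M(\gamma)=\max(d_m(u^{p-1}),d_{(p-1)m}(u))$, where $u$ acts on $\gamma^*M$. If $\gamma^*M[1/t]$ is not free over $R[1/t]$, then both sides are infinite. If it is free, then $u^{p-1}$ and $u$ have ranks $m$ and $(p-1)m$, and the two Tate cohomology modules are the torsion submodules of their cokernels. This proves the claim.

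Now $u$ is the specialisation at $\alpha$ of a matrix of linear forms over $S_E$. By \eqref{minors}, each of the two terms in the claim is $e_N(\alpha)$ for $N$ a tensor product of cokernels of square submatrices. We take the direct sum of these two modules.
\end{proof}

\subsection{Compatible polynomials}
A \emph{family} is a non-empty set $\mathcal{X}$ of elementary abelian subgroups closed under conjugation and taking subgroups. We let $\Lambda_{\mathcal{X}}=\lim_{E\in\mathcal{X}}S_E$, the limit being taken in graded rings, and we write $\Lambda$ when $\mathcal{X}$ is the family of all elementary abelian subgroups. The three lemmas in this subsection are uniform versions of arguments of Quillen \cite{Qui}.

\begin{lemma}\label{extend}
There is a power $q_0$ of $p$, depending only on $p$ and $r$, such that $f^{q_0}$ extends to an element of $\Lambda$ for every family $\mathcal{X}$ and every $f\in\Lambda_{\mathcal{X}}$.
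\end{lemma}
\begin{proof}
We may assume that $f$ is homogeneous, and we extend one rank at a time. So suppose that $\mathcal{X}$ contains all the subgroups of rank less than $s$, and let $F\notin\mathcal{X}$ have rank $s$. Let $\mathrm{Aut}_G(F)$ be its automorphism group in the Quillen category. It suffices to find a homogeneous invariant of $\mathrm{Aut}_G(F)$ in $S_F$ which agrees with $f^q$ on the maximal subgroups $F_1,\dots,F_m$ of $F$, where $q$ is a bounded power of $p$.

Let $z_i$ be a linear form defining $F_i$. Suppose that $h\in S_F$ agrees with $f^q$ on $F_1,\dots,F_{j-1}$. On $F_j$, the difference $f^q-h$ is divisible by each of $z_1,\dots,z_{j-1}$. So if $q'\geq m$ is a power of $p$, then $f^{qq'}-h^{q'}$ is divisible on $F_j$ by their product. Adding a multiple of this product to $h^{q'}$ gives a polynomial which agrees with $f^{qq'}$ on $F_1,\dots,F_j$. By induction, we find $h$ which agrees with a bounded power $f^q$ on every $F_j$.

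The same is then true of $wh$ for every $w\in\mathrm{Aut}_G(F)$. Write $|\mathrm{Aut}_G(F)|=p^ab$ with $b$ prime to $p$. The coefficient of $T^{p^a}$ in $\prod_w(1+T\,wh)$ is invariant, and it restricts to $\binom{p^ab}{p^a}f^{qp^a}=bf^{qp^a}$ on each $F_j$. Dividing by $b$ completes the proof.
\end{proof}

Let $E,F\leq G$ be elementary abelian. For $D\leq E$ and a morphism $\iota\colon D\to F$ in the Quillen category, let $\mathfrak{p}_\iota$ be the kernel of the surjection $S_E\otimes_kS_F\to S_D$. This is the ideal of the graph of $\iota$.

\begin{lemma}\label{separate}
There is a constant $c_4$ such that the kernel of $S_E\otimes_kS_F\to S_E\otimes_\Lambda S_F$ contains a product of at most $c_4$ of the ideals $\mathfrak{p}_\iota$, with repetitions allowed.
\end{lemma}
\begin{proof}
Let $\mathcal{X}$ be the family generated by $E$ and $F$, and let $I$ be the ideal generated by the elements $f_E\otimes1-1\otimes f_F$ for $f\in\Lambda_{\mathcal{X}}$. We first show that every zero $(a,b)$ of $I$ over $\bar k$ lies on one of the graphs. The finite limit $\Lambda_{\mathcal{X}}$ commutes with field extensions, so for this we may work over $\bar k$.

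Let $D\leq E$ and $D'\leq F$ be the smallest subgroups with $a\in D\otimes\bar k$ and $b\in D'\otimes\bar k$. Suppose that no conjugation $D\cong D'$ takes $a$ to $b$. By symmetry we may assume that $|D|\geq|D'|$, so that $D\neq1$. Choose a polynomial on $D\otimes\bar k$ which is non-zero at each point of the $\mathrm{Aut}_G(D)$-orbit of $a$, but vanishes on all proper subgroups of $D$ and at every image of $b$ under a conjugation $D'\cong D$. Let $h$ be the product of its conjugates under $\mathrm{Aut}_G(D)$. Then $h$ defines a compatible polynomial on the family generated by $D$ and $D'$, where we take zero on the subgroups not conjugate to $D$. By \Cref{extend}, $h^{q_0}$ extends to $\mathcal{X}$. It is non-zero at $a$ and zero at $b$, which is a contradiction.

By the Nullstellensatz, $I$ contains a power of $\prod_\iota\mathfrak{p}_\iota$. These ideals are defined over $\Fp$, and they depend only on which maps between subgroups of $E$ and $F$ are induced by conjugation. There are finitely many possibilities for these data, so both this power and the number of generators of $I$ are bounded. By \Cref{extend}, the kernel in the statement contains the $q_0$th power of each generator of $I$, and hence a bounded power of $I$.
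\end{proof}

There is a natural ring homomorphism $S_E\to H^*(E,k)$, written $f\mapsto f^\sharp$, which sends each $\chi\in\Hom(E,\Fp)$ to its Bockstein and each scalar to its $p$th power. With $\tau$ suitably normalised, we have
\begin{equation}\label{bockstein}
\gamma^*(f^\sharp)=f(\alpha)^p\tau^{\deg f}
\end{equation}
for every homogeneous $f$ and every arc $\gamma=(E,\g,\alpha)$. It is enough to check this for the characters dual to $\g$. There it holds because the map $V[u]/(u^p)\to V[x]/(x^p)$, $u\mapsto\alpha_ix$, lifts to the periodic resolutions of $V$ with multiplication by $1,\alpha_i,\alpha_i^p$ in degrees $0,1,2$.

\begin{lemma}\label{lift}
Let $q=p^\nu$. For every homogeneous $f\in\Lambda$, there is a class $\tilde f\in H^*(G,k)$ which restricts to $(f_E^\sharp)^q$ on each elementary abelian subgroup $E$.
\end{lemma}
\begin{proof}
We argue as Mathew, Naumann, and Noel \cite{MNN} do for finite groups. Let $\Omega=\coprod_EG/E$, and let $C_*$ be the chain complex of the contractible simplicial set with $s$-simplices $\Omega^{s+1}$. There is a multiplicative spectral sequence
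\[E_1^{s,*}=\Ext^*_{kG}(C_s,k)\Longrightarrow H^*(G,k),\qquad\text{with }E_2^{0,*}=\lim H^*(E,k).\]
The element $f^\sharp\in E_2^{0,*}$ has even degree, so $(f^\sharp)^q$ survives to $E_{\nu+1}$ by the Leibniz rule.

Let $Z_s$ be the cycles in degree $s$ of the augmented complex $C_*\to k$. Each elementary abelian subgroup fixes a point of $\Omega$, and so splits the sequences $0\to Z_s\to C_s\to Z_{s-1}\to0$. By \Cref{descent}, the iterated connecting morphism $Z_0\to\Sigma^\nu Z_\nu$ is zero in $D(kG)$. A class in $\Ext^*_{kG}(C_0,k)$ survives to $E_{\nu+1}$ exactly when its restriction to $Z_0$ factors through this morphism. So $(f^\sharp)^q$ restricts to zero on $Z_0$, and therefore comes from $H^*(G,k)$.
\end{proof}

\subsection{Realising functions by dualisable objects}
For a graded $\Lambda$-module $N$ and $\alpha\in E^\circ$, we also write $e_N(\alpha)=e(N\otimes_\Lambda V_\alpha)$. If $N$ is finitely generated, this defines an element of $\lim\Exp(E)$. The following is a version for matrices of Carlson's modules $L_\zeta$.

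\begin{proposition}\label{realise}
For every finitely presented graded $\Lambda$-module $N$, there is a dualisable $M$ such that $\ell_M(E,\g,\alpha)=pq\,e_N(\alpha)$ for every arc.
\end{proposition}
\begin{proof}
Choose a homogeneous presentation matrix $\Phi$ with $m\geq1$ rows and at least $m$ columns. Let $\Phi_1,\dots,\Phi_n$ be its $m\times m$ submatrices. Replacing each entry $f$ of $\Phi_j$ by $\tilde f$ gives a morphism in $\St(kG)$ between finite sums of even shifts of $k$. Let $L_j$ be its cone, and put $M=L_1\otimes\dots\otimes L_n$. This is dualisable.

Fix an arc $\gamma=(E,\g,\alpha)$. By \eqref{bockstein}, $\gamma^*L_j$ is the cone of the matrix obtained from $\Phi_j(\alpha)$ by raising each entry to the power $pq$. The Frobenius map is a ring endomorphism of $V$, so Smith normal form shows that $\gamma^*L_j$ is the direct sum of the objects $\one_b$ for $b=pq\,d_i(\Phi_j(\alpha))$ and $1\leq i\leq m$.

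Carlson and Iyengar \cite{CI} have shown that, for any $kE$-module $Y$, the two homomorphisms $H^*(E,k)\to\Ext^*_{kE}(Y,Y)$ given by $-\otimes Y$ and $-\otimes_\g Y$ agree on the subalgebra generated by the Bocksteins of degree one classes. Over $E$, the entries of our matrices lie in this subalgebra. So $L_j\otimes Y$ and $L_j\otimes_\g Y$ are cones of the same morphism, and by induction $M{\downarrow}_E^G\cong L_1\otimes_\g\dots\otimes_\g L_n$. Hence $\gamma^*M\cong\bigotimes_j\gamma^*L_j$. By \eqref{koszul} and \eqref{minors},
\[\ell_M(\gamma)=pq\min_jd_m(\Phi_j(\alpha))=pq\,d_m(\Phi(\alpha))=pq\,e_N(\alpha).\qedhere\]
\end{proof}

Suppose that we have a finitely generated graded $S_E$-module $N_E$ for each elementary abelian subgroup $E$. We say that $(N_E)$ is \emph{almost compatible} if there is $n\geq1$ such that
\begin{equation}\label{almost}
e_{N_D}(\alpha)\leq n\,e_{N_F}(\iota\alpha)\quad\text{and}\quad e_{N_F}(\iota\alpha)\leq n\,e_{N_D}(\alpha)
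\end{equation}
for all morphisms $\iota\colon D\to F$ and all $\alpha\in D^\circ$. We write $e_{N_\bullet}$ for the function $(E,\g,\alpha)\mapsto e_{N_E}(\alpha)$ on arcs.

\begin{corollary}\label{approx}
For every dualisable $M$ there is an almost compatible $(N_E)$ with $\ell_M\asymp e_{N_\bullet}$.
\end{corollary}
\begin{proof}
For each $E$, choose a basis and take $N_E$ from \Cref{sheaf}. Apply \Cref{realise} to the group $E$, for which $\Lambda=S_E$ and we can take $q=1$. This gives a $kE$-module $M'$ with $\ell_{M'}(E,\g,\alpha)=p\,e_{N_E}(\alpha)$ for every basis $\g$. Using the chosen basis in \Cref{elab}, we see that each of $M{\downarrow}_E^G$ and $M'$ generates the other in $pc_2$ steps. It follows from \eqref{subadd} that $\ell_M\asymp e_{N_\bullet}$.

If $\iota\colon D\to F$ is a morphism and $\g'$ is a basis of $F$ extending $\iota\g$, then $\ell_M(D,\g,\alpha)=\ell_M(F,\g',\iota\alpha)$. This gives \eqref{almost}.
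\end{proof}

We have not yet used condition \eqref{LF}. It allows us to glue.

\begin{proposition}\label{glue}
Suppose that $G$ satisfies \eqref{LF}, and let $(N_E)$ be almost compatible. Then there are $\psi\in\lim\Exp(E)$ and a dualisable $M$ such that $\ell_M=pq\,\psi$ and $\psi\asymp e_{N_\bullet}$.
\end{proposition}
\begin{proof}
Let $\delta_1,\delta_2,\dots,\delta_{p^r}\in\Lambda$ be the elements which on each $F$ are the non-leading coefficients of
\[\prod_{\chi\in\Hom(F,\Fp)}(T-\chi)^{p^r/|F|}.\]
Every character is a root of this polynomial. Hence $S_F$ is a finitely generated $\Lambda$-module, and for each $\alpha\in F^\circ$ some $\delta_i(\alpha)$ is a unit.

Fix $E\neq1$. We regard $N_E$ as a finitely generated $\Lambda$-module and put $\psi^E(\alpha)=e(N_E\otimes_\Lambda V_\alpha)$. Say that $F$ is \emph{near} $E$ if it meets some conjugate of $E$ non-trivially. This relation is symmetric, and by \eqref{LF} only finitely many conjugacy classes are near $E$.

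We first show that $\psi^E$ comes from a finitely presented $\Lambda$-module. Fix a finite set of homogeneous generators of $N_E$. Each $S_F$ is noetherian, so there is a finite set of homogeneous relations which presents $N_E\otimes_\Lambda S_F$ for all $F$ near $E$. The subgroups not near $E$ form a family $\mathcal{Y}$, which meets the family generated by $E$ only in the trivial group. By \Cref{extend}, there are homogeneous $\delta_i'\in\Lambda$ which vanish on $E$ and agree with $\delta_i^{q_0}$ on $\mathcal{Y}$. These annihilate $N_E$, and we add the finitely many relations saying so. The resulting finitely presented module $N'$ surjects onto $N_E$, and $N'\otimes_\Lambda V_\alpha=0$ for $\alpha\in F^\circ$ with $F\in\mathcal{Y}$. Hence $e_{N'}=\psi^E$, and this function vanishes on $\mathcal{Y}$. By \Cref{realise}, there is a dualisable $M^E$ with $\ell_{M^E}=pq\,\psi^E$.

Next we estimate $\psi^E$. For $\alpha\in E^\circ$, the module $N_E\otimes_\Lambda V_\alpha$ surjects onto $N_E\otimes_{S_E}V_\alpha$, so
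\begin{equation}\label{lower}
e_{N_E}(\alpha)\leq\psi^E(\alpha).
\end{equation}
Now let $\alpha\in F^\circ$ for any $F$. We have
\[N_E\otimes_\Lambda V_\alpha=N_E\otimes_{S_E}(S_E\otimes_\Lambda S_F)\otimes_{S_F}V_\alpha.\]
By \Cref{separate}, the middle factor has a filtration of length at most $c_4$ whose factors are quotients of finite sums of the modules $(S_E\otimes_k S_F)/\mathfrak{p}_\iota=S_D$. By right exactness,
\[\psi^E(\alpha)\leq c_4\max_{\iota\colon D\to F}e\big(N_E\otimes_{S_E}S_D\otimes_{S_F}V_\alpha\big).\]
Fix $\iota$ and choose a complement to $\iota D$ in $F$. Write $\alpha=\iota\alpha'+\alpha''$ accordingly, and let $j\leq\infty$ be the valuation of $\alpha''$. Then $S_D\otimes_{S_F}V_\alpha=V_{\alpha'}/(t^j)$. If $j=0$ this is zero. Otherwise $\alpha'\in D^\circ$, and the corresponding term in the maximum is
\[\min(j,e_{N_E}(\alpha'))\leq n^2\min(j,e_{N_F}(\iota\alpha'))=n^2\min(j,e_{N_F}(\alpha)).\]
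Here we have used \eqref{almost}, and then the congruence $\alpha\equiv\iota\alpha'$ modulo $t^j$. We conclude that
\begin{equation}\label{upper}
\psi^E(\alpha)\leq c_4n^2e_{N_F}(\alpha).
\end{equation}

Finally, let $E$ run over representatives of the conjugacy classes of non-trivial elementary abelian subgroups, and put $\psi=\max_E\psi^E$ and $M=\bigoplus_EM^E$. On each $F$ only finitely many $\psi^E$ are non-zero, so $\psi\in\lim\Exp(F)$. For a finite subgroup $H$, all but finitely many $\ell_{M^E}$ vanish on the arcs of $H$, and then $M^E{\downarrow}_H^G\cong0$ by \Cref{main}. So $M$ is dualisable and $\ell_M=pq\,\psi$. The inequalities \eqref{almost}, \eqref{lower} and \eqref{upper} show that $\psi\asymp e_{N_\bullet}$.
\end{proof}

\begin{theorem}\label{spectrum}
Let $G$ be an $\HF$ group of finite $p$-rank satisfying \eqref{LF}. There is an isomorphism of lattices $\mathrm{Thickid}^f(G^d)\cong\mathbf{L}(G)$, which sends $\Thick(M)$ to the class of those $\psi$ with $\psi\asymp\ell_M$. Hence $\mathrm{Spc}(\St(kG)^d)$ is the spectral space associated to $\mathbf{L}(G)^{op}$.
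\end{theorem}
\begin{proof}
Such a $\psi$ exists by \Cref{approx} and \Cref{glue}. By \Cref{main}, the map is well defined and both preserves and reflects the order. Every element of $\lim\Exp(E)$ has the form $e_{N_\bullet}$ for some almost compatible $(N_E)$, so the map is surjective by \Cref{glue}.
\end{proof}

\begin{remark}
By the Nullstellensatz, $\Exp(E)/\asymp$ is the lattice of closed subsets of $\mathrm{Proj}(S_E)$. If there are finitely many conjugacy classes of elementary abelian subgroups, then $\preceq$ can be tested on one subgroup at a time, and \Cref{glue} shows that $\mathbf{L}(G)=\lim(\Exp(E)/\asymp)$. This recovers \cite[Theorem~6.10]{Ken25}. In general, the limit has to be formed before the quotient.
\end{remark}

\begin{corollary}\label{examples}
\begin{enumerate}
\item If $G$ is an $\HF$ group of $p$-rank one, then $\mathrm{Spc}(\St(kG)^d)$ is the Stone--\v{C}ech compactification of the set of conjugacy classes of subgroups of order $p$.
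\item If $G=\freeprod H_n$, with the $H_n$ finite of bounded $p$-rank, then
\[\mathrm{Thickid}^f(G^d)\cong\Big(\prod_{n\in\mathbb{N}}\ \lim_{E\leq H_n}\Exp(E)\Big)\Big/\asymp.\]
\item If $G=\freeprod(C_p\times C_p)$ and $k$ is algebraically closed, then $\mathrm{Thickid}^f(G^d)$ consists of the sequences $(D_n)$, where each $D_n$ is an effective divisor on $\PP^1$ or $\infty$, ordered by the existence of $c\geq1$ with $D_n\leq cD_n'$ for all $n$ and taken up to the resulting equivalence. The spectrum contains a chain of primes of cardinality $2^{\aleph_0}$.
\end{enumerate}
\end{corollary}
\begin{proof}
In (i), condition \eqref{LF} is automatic, and $\Exp(C_p)$ consists of the two constant functions $0$ and $\infty$. So $\mathbf{L}(G)$ is the power set of the set of conjugacy classes.

In (ii), $G$ acts on a tree with finite stabilisers. Every non-trivial finite subgroup is conjugate into exactly one $H_n$, and any conjugation between non-trivial subgroups of $H_n$ takes place in $H_n$. This gives \eqref{LF} and the description of the limit.

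For (iii), a coherent sheaf on $\PP^1$ either has full support, in which case its function is $\infty$, or it is torsion. In the second case its function is the order of contact with the divisor defined by its annihilator. This identifies the lattice. Now fix $x\in\PP^1$, choose an arc of the $n$th factor having contact of order one with $x$, and let $\mathcal{U}$ be a non-principal ultrafilter on these arcs. For real $a>0$, let $\Delta_a$ be the cut generated by the sequence $\lceil n^a\rceil$. An object corresponding to the divisors $\lceil n^b\rceil x$ lies in $\mathcal{P}(\mathcal{U},\Delta_a)$ if and only if $b\leq a$. So these primes form a strictly increasing chain.
\end{proof}

\section{The hypotheses on the group}\label{sharp}

We finish by showing that neither of our hypotheses can be omitted. In this section $k$ is algebraically closed. The first example also shows that the constant in \Cref{BC} must grow at least linearly with $r$.

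\begin{proposition}
Let $F$ be elementary abelian of rank $2p-1$, and let $G=\mathop{\ast}_{n\geq1}F^n$. There is a dualisable $M$ with $\ell_M=\ell_k$ but $k\notin\Thick(M)$.
\end{proposition}
\begin{proof}
The module $L=kF/\mathrm{rad}^2(kF)$ is indecomposable of dimension $2p$. Every element of the radical acts on it with rank at most one, so it has full rank variety. As $p$ divides $\dim L$, the sequence $0\to k\to L\otimes L^*\to Z\to0$ does not split \cite{BC86}, although it splits after tensoring with $L$. Let $\eta\in\Ext^1_{kF}(Z,k)$ be its class.

Let $M_n$ be the external tensor product of $n$ copies of $L$, which is a module of full support for $F^n$. The inflations $\eta_1,\dots,\eta_n$ of $\eta$ along the projections satisfy $\eta_i\otimes M_n=0$. Their tensor product is non-zero by the K\"unneth formula, and it is stably non-zero as it has positive degree. By \Cref{ghost}, $k\notin\gen{M_n}_n^\otimes$.

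Put $M=\bigoplus_nM_n{\uparrow}_{F^n}^G$. By the Mackey formula, $M$ restricts stably to $M_n$ on $F^n$. So it is dualisable and $\ell_M=\infty$, but it does not tensor generate $k$ in any finite number of steps.
\end{proof}

\begin{proposition}
Let $G=D\times\mathop{\ast}_{n\geq1}C_p$, where $D=C_p\times C_p$. This is an $\HF$ group of $p$-rank three, and there is $\phi\in\lim\Exp(E)$ such that no dualisable $M$ satisfies $\ell_M\asymp\phi$.
\end{proposition}
\begin{proof}
The group acts on a tree with finite stabilisers. Let $E_n$ be the product of $D$ with the $n$th free factor. These represent the maximal elementary abelian subgroups. Any two distinct maximal ones meet in $D$, and all morphisms between subgroups of the $E_n$ are inclusions. Choose coordinates $a,b,z$ on $E_n$ such that $D$ is given by $z=0$, and put $f_n=z(a^{np+1}-b^{np+1})$. The functions of the modules $S_{E_n}/(f_n)$ are all infinite on $D^\circ$, so they define an element $\phi$ of the limit.

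Suppose that $\ell_M\asymp\phi$, and represent $M{\downarrow}_{E_n}^G$ by a finitely generated module $M_n$. Constant arcs show that its rank variety is the zero set of $f_n$. Let $D'$ be a general shifted subgroup of $E_n$ of rank two. The projective rank variety of $M_n$ over $D'$ consists of $np+2$ points. The variety of an indecomposable module is connected \cite{Car84}, so $M_n$ has at least $np+2$ non-projective indecomposable summands over $D'$. Hence $\dim H^1(D',M_n)\geq np+2$.

On the other hand, this cohomology is computed by a complex whose differentials depend polynomially on the generators of $D'$. By semicontinuity, its dimension is at most $\dim H^1(D,M_n)$. This is finite and independent of $n$, as it depends only on the stable isomorphism class of $M{\downarrow}_D^G$. We have a contradiction for large $n$.
\end{proof}

\end{document}
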